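\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\tro{\rho_T}
\def\tpi{\pi_T}
\def\gev{{\rm GeV}}
\def\pb{{\rm pb}}
\def\fb{{\rm fb}}
\def\ifb{{\rm fb}^{-1}}
\def\Ntc{N_{TC}}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}

\begin{document}
\title{\Large\bf Can a light technirho hide behind a technipion\\ that decays to two gluons?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The mixing with electroweak bosons that produces a technirho also makes it interfere with Drell--Yan lepton pairs. We show that a narrow $\tro$ is therefore at least as visible as a resonance with a dilepton branching ratio of about $0.4\%$, however it and the technipion decay. We compute in closed form how LHC bump searches respond to this interference, and convert their null results into ceilings on the total rate for $p\bar p\to\tro^\pm$ at the Tevatron. In a Gaussian model of the fits, the ceilings are $1.4$, $0.6$ and $0.25$~pb at $M_{\tro}=220$, 300 and 400~GeV. The proposed discovery of $\tro\to W\tpi\to Wgg$ at 220~GeV used $4.3$~pb in that channel alone. A fit to the interference in existing data would reach five standard deviations at $0.7$~pb.
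\end{abstract}

\newpage
\parskip\baselineskip

Low--scale technicolor~\cite{lstc} contains an isotriplet of spin--one mesons $\tro$, with a mass $M$ of a few hundred GeV, and lighter pseudo--Goldstone bosons $\tpi$. Quarks annihilate into the $\tro$ because it mixes with the photon, $W$ and $Z$. When the $\tpi\tpi$ channel is closed, its width $\Gamma$ is about 1~GeV or less, and $W\tpi$ is a leading decay. Similar triplets remain of interest in composite Higgs models and confining dark sectors~\cite{modern}.

Searches have been designed one decay chain at a time. The case $\tpi\to b\bar b$ was proposed in~\cite{elw} and tested in~\cite{cdfb}. Mrenna and Womersley~\cite{mw} studied the harder case $\tpi^0\to gg$. For $M=220\,\gev$, $m_{\tpi}=110\,\gev$ and $\sigma(W\tpi^0)=0.45\,\pb/0.105=4.3\,\pb$, they found $S/\sqrt B=3.55$ in $2\,\ifb$, or five standard deviations from two Tevatron experiments. The final CDF search in $W$ plus two untagged jets set a limit of $0.9\,\pb$ at a dijet mass of 145~GeV~\cite{cdfjj}. At the LHC there are strong limits from $\tro\to WZ$~\cite{cmswz} and on dilepton peaks~\cite{atlas,cms}, but each fades as the corresponding branching ratio is lowered. Among the indirect constraints, the $S$ parameter can be cancelled by an axial partner of the $\tro$. The parameter $W$ of~\cite{bprs} cannot, but we shall see that it allows the rate assumed in~\cite{mw}.

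Here we bound the production rate without assuming any branching ratio, by using the interference of the $\tro^0$ with the Drell--Yan continuum. The effect itself is resonant vacuum polarization, which has long been known in $e^+e^-$ annihilation~\cite{vp}. It has been used to constrain kinetic mixing~\cite{hook}, and its smooth counterpart is a decay--independent probe of new electroweak states~\cite{running}. The closest earlier work is that of Cat\`a, Isidori and Kamenik~\cite{cik}, who included interference in fitting a light composite vector to CDF data, and of Kahlhoefer {\it et al.}~\cite{zpeed}, who showed numerically that it strengthens ATLAS limits on a $Z'$ with a large invisible width. We add a lower bound on the interference that is linear in the charged production rate and holds for any mixture of initial quark flavors. We also give its analytic projection on the published bump fits, and the resulting ceilings. All numbers below follow from the formulas and from published inputs. We have not simulated events or refitted data.

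Our physical assumptions are:
\begin{itemize}
\item Leptons and the five light quarks couple to the $\tro$ only through the photon, $W$ and $Z$;
\item Isospin is a good symmetry of the new sector, so that $\tro^\pm$ and $\tro^0$ have the same mass and the same coupling to the $SU(2)_L$ currents;
\item The $\tro^0$ is a Breit--Wigner resonance. Numbers refer to $\Gamma\le0.005M$ unless another width is stated.
\end{itemize}

Let $\langle0|J_3^\mu|\tro^0\rangle=F\epsilon^\mu$ and $\langle0|J_{\rm em}^\mu|\tro^0\rangle=tF\epsilon^\mu$. The $\tro$ has $t=2$, and an axial meson has $t=0$. With $x=\sin^2\theta_W=0.231$, define
\begin{equation}
r_W=\frac{M^2}{M^2-M_W^2},\qquad k=\frac{1}{x(1-x)}\,\frac{M^2}{M^2-M_Z^2},\qquad \xi=\left(\frac{g\,r_WF}{M^2}\right)^2 .
\end{equation}
Exchange of a $W$ couples the $\tro^\pm$ to left--handed doublets with strength $g^2F/(M^2-M_W^2)=g\sqrt\xi$ in place of $g$. Hence
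\begin{equation}
\sigma(p\bar p\to\tro^\pm\to W^\pm\tpi^0)\ \le\ \sigma(p\bar p\to\tro^\pm)=\xi\,\sigma_{W'}(M),
\label{prod}
\end{equation}
where $\sigma_{W'}$ is the cross section for a narrow $W'$ with standard couplings. The QCD corrections to the two processes are the same. Vector meson dominance gives $2F=M^2/g_{\tro}$, and the customary choice $g_{\tro}^2/4\pi=2.91(3/\Ntc)$~\cite{lstc}, with $\alpha=1/128$, gives
\begin{equation}
\xi=0.97\times10^{-3}\,\Ntc\,r_W^2 .
\label{vmd}
\end{equation}
We use Eq.~(\ref{vmd}) only to interpret the bounds.

For a chiral fermion $f$, write $\zeta_f=T_{3f}-xQ_f$. Photon and $Z$ exchange couple it to the $\tro^0$ with strength
\begin{equation}
g_f=\frac{e^2F}{M^2}\,a_f=\frac{e\sqrt{x\xi}}{r_W}\,a_f,\qquad a_f=v_1Q_f+v_2\zeta_f,\qquad v=\big(t,\ k(1-xt)\big).
\end{equation}
Near the pole, the helicity amplitudes for $q\bar q\to\ell^+\ell^-$ at $s=m^2$ are proportional to
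\begin{equation}
\frac{e^2G_{q\ell}}{s}+\frac{g_qg_\ell}{s-M^2+iM\Gamma},\qquad G_{q\ell}=Q_qQ_\ell+k\,\zeta_q\zeta_\ell ,
\label{amp}
\end{equation}
up to smooth terms of relative order $\xi$. Cuts that treat $\ell^+$ and $\ell^-$ alike accept the four helicity combinations equally. For each quark flavor, the parton densities, QCD corrections and acceptance then cancel in the ratio of interference to continuum. This ratio is $2\xi c_q\,\re[s/(s-M^2+iM\Gamma)]$, where
\begin{equation}
c_q=\frac{x}{r_W^2}\,\frac{\sum G_{q\ell}\,a_qa_\ell}{\sum G_{q\ell}^2}=\frac{x}{r_W^2}\,\frac{v^TP_q\,v}{(P_q)_{11}+k(P_q)_{22}} .
\end{equation}
The sums run over helicities. Inserting the standard charges gives
\begin{align}
P_u&=\begin{pmatrix}1.778+0.0049k&0.145+0.0108k\\0.145+0.0108k&0.0049+0.0180k\end{pmatrix},\nonumber\\
P_d&=\begin{pmatrix}0.444+0.0044k&0.120+0.0108k\\0.120+0.0108k&0.0044+0.0232k\end{pmatrix}.
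\end{align}

For $200\le M\le400\,\gev$ we have $5.9<k<7.2$, and both matrices are positive definite. Every spin--one state that couples through the photon and $Z$, including the $\omega_T$ and the axial mesons, therefore interferes with the same sign. Up and down quarks cannot cancel each other. For the $\tro$ the two flavors are nearly equal, with $c_u=0.79$ and $c_d=0.76$ at 220~GeV. We use the smaller one, $c=c_d$, which is listed in Table~1. For a triplet with arbitrary $t$, the vector $v$ obeys $b\cdot v=1$ with $b=(x,1/k)$. Then $v^TP_qv\ge1/(b^TP_q^{-1}b)$, which gives $c_q\ge0.33$ throughout the mass range. The ceilings below thus apply to any such triplet after multiplication by $c/0.33$.

Let $n$ be the number of selected dilepton events per unit mass at $m=M$, and let $f$ be the Drell--Yan fraction of them. Squaring Eq.~(\ref{amp}) and keeping the pole terms, we find the excess over a smooth spectrum,
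\begin{equation}
y(m)=\frac{N}{\pi}\,\frac{(m-M)+\beta\,\Gamma/2}{(m-M)^2+\Gamma^2/4},\qquad N\ \ge\ \pi c\,\xi M f n .
\label{shape}
\end{equation}
The odd term is the interference, and $N$ depends on no decay rate. The even term is the ordinary peak, which contains $\beta N\ge0$ events. The $Z$ width and loop corrections add a relative phase of a few percent to Eq.~(\ref{amp}), which we neglect.

For one quark flavor, the peak integrated over $m$ and divided by the continuum is $(\pi M^2/2\Gamma)\sum g_q^2g_\ell^2/(e^4\sum G_{q\ell}^2)$. Using $\Gamma_{\ell\ell}=M(g_{\ell L}^2+g_{\ell R}^2)/24\pi$, we obtain
\begin{equation}
\beta=\frac{B_{\ell\ell}}{B_0},\qquad B_0=\frac{\alpha}{3}\,\frac{v^TP_q\,v}{a_{qL}^2+a_{qR}^2},
\end{equation}
where $B_{\ell\ell}=\Gamma_{\ell\ell}/\Gamma$. For photon exchange alone, $B_0$ reduces to the familiar $2\alpha/3$. For the $\tro$ at 220~GeV it is $0.43\%$ for up quarks and $0.36\%$ for down quarks.

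The Fourier transform of Eq.~(\ref{shape}) is
\begin{equation}
\int dm\,e^{-i\kappa(m-M)}\,y(m)=N\,(\beta-i\,{\rm sgn}\,\kappa)\,e^{-|\kappa|\Gamma/2}.
\label{ft}
\end{equation}
Its modulus is that of a pure peak containing $N\sqrt{1+\beta^2}$ events. Detector smearing multiplies both transforms by the same function. By Parseval's theorem, the two signals then have the same $\chi^2$ over a locally flat background, for any shape of the resolution. The $\tro^0$ is exactly as visible as a non--interfering resonance with the same production rate and width, and with
\begin{equation}
B_{\rm eff}=\sqrt{B_{\ell\ell}^2+B_0^2}\ \ge\ B_0 .
\label{floor}
\end{equation}

The published searches fit a symmetric peak, so they capture only part of this signal. We model their template as a unit Gaussian $T$ of width $\sigma$, centered at $M+\delta$. Let $y_\sigma$ denote $y$ smeared with the same resolution. Equation~(\ref{ft}) gives
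\begin{align}
\int dm\,T\,y_\sigma&=\frac N\pi\int_0^\infty d\kappa\,e^{-\kappa^2\sigma^2-\kappa\Gamma/2}\,(\sin\kappa\delta+\beta\cos\kappa\delta)\nonumber\\
&=\frac{N}{2\sqrt\pi\,\sigma}\,\big[\im w(z)+\beta\,\re w(z)\big],\qquad z=\frac{\delta+i\Gamma/2}{2\sigma},
\label{overlap}
\end{align}
where $w(z)=e^{-z^2}{\rm erfc}(-iz)$ is tabulated in~\cite{as}. Since $\int T^2dm=1/(2\sqrt\pi\sigma)$, a fit over a known background returns $N(\im w+\beta\,\re w)$ events on average. The Voigt profile $\re w$ is positive, and
\begin{equation}
\im w(u+i\eta)=\frac1\pi\int_0^\infty\frac{\tau\,d\tau}{\tau^2+\eta^2}\left[e^{-(u-\tau)^2}-e^{-(u+\tau)^2}\right]
\label{mono}
\end{equation}
is positive and decreasing in $\eta$ for $u>0$. At zero width its maximum is $0.61$, reached at $\delta=1.85\sigma$. A bump search therefore finds a signal just above the true mass, even when $B_{\ell\ell}$ is negligible.

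To evaluate these expressions we use the following inputs:
\begin{itemize}
\item {\it Tevatron rate.} CDF~\cite{cdfw} predicts 12000, 5390, 2630 and 753 $W'\to e\nu$ events in $205\,\pb^{-1}$ at 1.96~TeV for $M=200$, 250, 300 and 400~GeV. The efficiency rises from $41\%$ at 200~GeV to a plateau of $48\%$ at 350~GeV. We interpolate the counts as powers of $M$ and the efficiency linearly. We obtain $\sigma_{W'}$ using $1/B(e\nu)=9.2+3.1(1-\mu)^2(1+\mu/2)$, with $\mu=m_t^2/M^2$.
\item {\it LHC continuum.} ATLAS~\cite{atlas} gives fitted spectra for 178000 $ee$ and 138700 $\mu\mu$ events above 225~GeV in $139\,\ifb$. These have 2380 and 1920 events per GeV at 225~GeV. Their sum divided by the luminosity is called $\nu$ in Table~1, and is extrapolated below 225~GeV.
\item {\it Drell--Yan fraction.} We take $f=0.6$, from the background composition for nearly the same selection in~\cite{atlas36}.
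\end{itemize}
We estimate these inputs to be good to 10--20\%. That uncertainty is not included in the confidence levels.

\begin{table}[t]
\centering
\begin{tabular}{l|ccccc}
\hline
$M$ (GeV)&200&220&250&300&400\\
\hline
$\sigma_{W'}$ (pb)&1350&970&620&300&87\\
$c$&0.71&0.76&0.81&0.86&0.92\\
$\nu$ (fb/GeV)&48&34&21&10&3.0\\
\hline
$Z_{\rm bump}/\xi$&5100&4800&4300&3500&2300\\
$Z_{\rm bump}$ for $\Ntc=4$&28&25&21&16&10\\
Ceiling on $\sigma(p\bar p\to\tro^\pm)$ (pb)&1.8&1.4&1.0&0.6&0.25\\
$\sigma(p\bar p\to\tro^\pm)$ for $Z_{\rm odd}=5$ (pb)&0.9&0.7&0.5&0.3&0.13\\
\hline
\end{tabular}
\caption{Inputs and results for $\Gamma\le0.005M$, a mass resolution of $2.5\%$ and $420\,\ifb$ of LHC data. The Tevatron cross sections are summed over all $\tro^\pm$ decays.}
\end{table}

We begin with an observed limit. ATLAS excludes, at 95\% confidence level, a zero--width peak at 250~GeV with a fiducial cross section above $3.6\,\fb$ per lepton flavor~\cite{atlas}. At these event counts the test depends on the data through the fitted yield, so any signal with a larger mean fitted yield is also excluded. Take $M=244\,\gev$, so that $\delta=6\,\gev$. We allow the electron resolution $\sigma_e$ to lie anywhere between $1\%$ and $2\%$ of $M$, and the muon resolution $\sigma_\mu$ between $2\%$ and $4\%$. Then $\im w\ge0.49$ for electrons and $\im w\ge0.49\lambda$ for muons, where $\lambda=0.02M/\sigma_\mu$. The combined fit weights each channel by $\epsilon^2/n\sigma$, with efficiencies $\epsilon=0.64$ and $0.54$~\cite{atlas}. The relative weight of the muons is thus $0.89\,\sigma_e/\sigma_\mu\le\lambda$, and the combined response is
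\begin{equation}
h\ \ge\ 0.49\,\frac{1+\lambda^2}{1+\lambda}\ \ge\ 0.40 .
\end{equation}

ATLAS also fits a smooth background, which we model as removing the modes with $|\kappa|<\kappa_0$. By Eq.~(\ref{overlap}), $h$ is a weighted average of $e^{-\kappa\Gamma/2}\sin\kappa\delta$, a quantity that never exceeds $\kappa\delta$. Removing modes with $\kappa\delta\le0.40$ therefore cannot lower $h$. This allows the background to absorb every wavelength above 95~GeV. The peak term stays positive, because its integral is at least $(\sqrt\pi/2\sigma)\re w-\kappa_0$, and the first term exceeds $0.075\,\gev^{-1}$ while $\kappa_0\le0.067\,\gev^{-1}$. The loss of statistical precision is already contained in the published limit.

At 244~GeV we have $c=0.80$, $\nu=22.7\,\fb/\gev$ and $\sigma_{W'}=670\,\pb$. The fiducial Drell--Yan continuum per flavor is $f\nu/(0.64+0.54)=11.5\,\fb/\gev$. The mean fitted cross section is at least $\pi hc\,\xi M\times11.5\,\fb/\gev=2800\,\xi\,\fb$. Hence
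\begin{equation}
\xi<1.3\times10^{-3},\qquad\sigma(p\bar p\to\tro^\pm)<0.9\,\pb\qquad(M=244\,\gev).
\label{atlasbound}
\end{equation}
In Eq.~(\ref{vmd}) this would require $\Ntc<1.1$. The same steps convert any other point of the limit curve.

The recent CMS search~\cite{cms} extends down to 200~GeV and uses about $420\,\ifb$. It fixes the background shape and floats its normalization in a window around each trial mass. The half--width of the window is four times the sum of the resolution and the template width. We model this as a window of $\pm4\sigma$ with $\sigma=0.025M$ for both flavors, and we assume the ATLAS yield per unit luminosity, $n=\nu\times420\,\ifb$. Floating the normalization replaces $T$ by $T-1/8\sigma$, so the expected local significance is
\begin{equation}
Z_{\rm bump}=\frac{\int T\,y_\sigma\,dm-\bar y}{\sqrt{n\,(0.282-0.125)/\sigma}},
\end{equation}
where $\bar y$ is the mean of $y_\sigma$ over the window.

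Choose $\delta=1.6\sigma$. The peak contributes at most $0.125\,\beta N/\sigma$ to $\bar y$. This is less than its contribution to Eq.~(\ref{overlap}), because $\re w(0.8+i\eta)\ge0.449$ for $\eta\le0.4$, that is, for $\Gamma\le0.04M$. We may therefore drop the peak. The interference is odd about $M$, so only $2.4\sigma<m-M<5.6\sigma$ contributes to its mean. By Eq.~(\ref{mono}) this contribution is largest at zero width, where it equals
\begin{equation}
\frac{N}{8\sqrt{2\pi}\,\sigma}\int_{2.4}^{5.6}du\ \im w(u/\sqrt2)=0.038\,\frac N\sigma .
\end{equation}
With $\im w(0.8+0.05i)=0.56$ we arrive at
\begin{equation}
Z_{\rm bump}\ \ge\ 0.30\,\frac{N}{\sqrt{n\sigma}}\ \ge\ 0.30\,\pi cfM\sqrt{\frac n\sigma}\ \frac{\sigma(p\bar p\to\tro^\pm)}{\sigma_{W'}} .
\label{main}
\end{equation}
For a resonance eight times wider, $\Gamma=0.04M$, we have $\im w(0.8+0.4i)=0.355$, and the coefficient $0.30$ becomes $0.157$.

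The rate assumed in~\cite{mw} requires $\xi\ge4.3\times10^{-3}$, even if every $\tro^\pm$ decays to $Wgg$. (We allow $3\%$ for the slightly higher beam energy used there.) Equation~(\ref{main}) then predicts an excess of at least 20 standard deviations in the CMS fit near 229~GeV. For $\Gamma=0.04M$ the prediction is still 10 standard deviations. In that case $\beta\simeq0.06$, and the ordinary peak alone would give only about one.

CMS reports no significant deviation. We use only the weakest reading of this statement, that no local excess reaches five standard deviations. A signal with $Z_{\rm bump}>6.65$ would have crossed that threshold with 95\% probability, and this condition gives the ceilings in Table~1. They are estimates within our model of the fit, and are not CMS limits. If the observed local significance at $M+\delta$ is $Z_{\rm obs}$, they shrink by the factor $(Z_{\rm obs}+1.65)/6.65$.

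A search can do better by using the odd part of $y_\sigma$ as its template, in a window of $\pm4\sigma$ centered on $M$. This template is orthogonal to the peak and to the background normalization, so the result is independent of $B_{\ell\ell}$. By Eq.~(\ref{ft}), its squared norm on the whole line is $N^2w(i\Gamma/2\sigma)/(2\sqrt\pi\sigma)\ge0.252\,N^2/\sigma$. The part outside the window is largest at zero width, where it is $0.053\,N^2/\sigma$. Thus
\begin{equation}
Z_{\rm odd}\ \ge\ 0.44\,\frac{N}{\sqrt{n\sigma}} .
\end{equation}
The last row of Table~1 gives the resulting discovery reach, with statistical errors only. At fixed width, this reach in production rate improves as the square root of the luminosity. That of a search for the peak alone improves as the fourth root, since the peak is quadratic in $\xi$.

We have so far treated the $\tro$ as isolated. A narrow degenerate $\omega_T$ only strengthens the results, since $P_u$ and $P_d$ are positive. For two states of different mass, Eq.~(\ref{ft}) shows that the overlap of their smeared signals is proportional to
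\begin{equation}
(1+\beta_1\beta_2)\,\re w(z_{12})+(\beta_1-\beta_2)\,\im w(z_{12}),\qquad z_{12}=\frac{M_1-M_2+i(\Gamma_1+\Gamma_2)/2}{2\sigma}.
\end{equation}
This is positive when the peaks are negligible, so any number of such states can only raise the total $\chi^2$. For two narrow states with arbitrary $\beta_1$ and $\beta_2$, the normalized overlap is at least $-0.611/w(0.1i)=-0.68$. A second narrow state of any mass and strength then leaves $\sqrt{\chi^2}$ above $\sqrt{1-0.68^2}=0.73$ of its value for the $\tro$ alone. These statements concern the total distortion of the spectrum. Equation~(\ref{atlasbound}) and Table~1 refer to single--template fits, and assume that no comparable nondegenerate state lies in or near the fit window.

We can now compare with the earlier constraints. The $\tro$ contributes $\xi M_W^2/(r_W^2M^2)$ to the oblique parameter $W$. The bound $W\lesssim10^{-3}$~\cite{bprs} thus allows $\xi\lesssim10^{-2}$ near 250~GeV, almost an order of magnitude above Eq.~(\ref{atlasbound}). The CDF dijet limit of $0.9\,\pb$ corresponds to $M\simeq290\,\gev$ in technicolor~\cite{elm}, and applies to the sum of charged and neutral technipions decaying to two jets. At that mass our ceiling is $0.64\,\pb$, and applies to all $\tro^\pm$ production, for any technipion mass and decay. Finally, the analysis of~\cite{mw}, scaled to $10\,\ifb$ for each of two experiments, would need $4.3\,\pb\times5/(3.55\sqrt{10})=1.9\,\pb$ in the $Wgg$ channel for a discovery at 220~GeV. This exceeds our ceiling of $1.4\,\pb$ on all channels together.

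To conclude, a technirho cannot be hidden by making its technipion decay to gluons, or to anything else. Its production rate fixes a minimum distortion of the dilepton spectrum, given by Eqs.~(\ref{shape}) and (\ref{floor}). Within the approximations stated, existing LHC searches exclude the proposed Tevatron signal by a wide margin. A fit to the interference pattern in the same data could discover a narrow $\tro$ at one sixth of that rate.

\end{document}
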